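# Many touchings force many crossings among monotone curves: a short proof of the tight bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pach, Rubin and Tardos proved that if two families of $n$ bi-infinite $x$-monotone curves form $tn$ touching pairs, then one of the families has $\Omega(nt\sqrt{\log t/\log\log t})$ crossings. They deduced the Richter–Thomassen conjecture for curves made of boundedly many $x$-monotone arcs. We give a short, self-contained proof, which yields the optimal bound $\Omega(nt\log t)$. It rests on one lemma about graphs with numbered edges. The same lemma gives the other results of their paper, also with stronger bounds.

## 1. Introduction

All families of curves are in *general position*: no three curves share a point, and any two share finitely many points. Closed curves are simple. Two curves *touch* if they have exactly one common point and do not properly cross there. That point is a *touching*, and all other intersection points are *crossings*. An *$x$-monotone arc* is the graph of a continuous function on an interval. It is a *bi-infinite curve* if the interval is $\mathbb R$.

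### Previous results

Richter and Thomassen [8] conjectured that $n$ pairwise intersecting closed curves have at least $(1-o(1))n^2$ intersection points. Mubayi [5] obtained $(4/5-o(1))n^2$, and Salazar [9] proved the conjecture when each pair meets boundedly often.

Pach, Rubin and Tardos [6, Theorem 1] proved it for curves made of boundedly many $x$-monotone arcs. They deduced this from their main result [6, Theorem 3], the bound $\Omega(nt\sqrt{\log t/\log\log t})$ quoted above. Earlier, Fox, Frati, Pach and Pinchasi [3] had obtained a logarithmic factor in the special case where every curve of one family lies below every curve of the other. They also constructed two families of $n$ bi-infinite curves with $n^2$ touching pairs and $O(n^2\log n)$ crossings.

Pach, Rubin and Tardos [7] later proved the full Richter–Thomassen conjecture by a longer charging argument. They showed that $n$ arbitrary curves with $T$ touchings have $\Omega(T(\log\log(T/n))^{1/504})$ intersection points, and conjectured $\Omega(T\log(T/n))$. Stronger bounds hold when each pair meets boundedly often [2]; see [1] for a recent account. I know of no earlier improvement or simpler proof of [6, Theorem 3].

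### New results

**Theorem 1.** *Consider $n$ red and $n$ blue bi-infinite curves with $tn$ touching red–blue pairs, where $t\ge500$. There are at least $\frac1{800}\,nt\ln(t/8)$ crossings between curves of the same colour. In particular, one colour class has $\Omega(nt\log t)$ crossings.*

This strengthens [6, Theorem 3]. By a random bisection it also strengthens [6, Corollary 4] and proves the conjecture of [7] for bi-infinite curves. The order of magnitude is optimal: for $t$ dividing $n$, squeeze $n/t$ copies of the construction of [3], each with $t+t$ curves, into disjoint horizontal strips.

**Theorem 2.** *Fix $k$ and let $n$ be large. If $n$ curves, each made of at most $k$ $x$-monotone arcs, have $T$ touchings and $X$ crossings, then*
$$X\ge \tfrac1{640}\,T\ln n-2k^2n^2 .$$
*If the curves are closed and pairwise intersecting, they have at least $(1-O_k(1/\log n))\,n^2$ intersection points.*

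This strengthens Theorems 1 and 6 and Corollaries 2 and 5 of [6]. Convex curves are the case $k=2$, after a rotation.

**Theorem 3.** *Consider $n$ red and $n$ blue pairwise intersecting closed curves such that every red curve touches every blue curve. Then one colour class has $\Omega(n^2\log n)$ crossings.*

Here [6, Theorem 7] gives $\Omega(n^2\sqrt{\log n/\log\log n})$.

### What is simpler

The main proof in [6] uses three charging rules at every scale, defined by seven conditions. It needs a separate geometric argument against overcharging, and a three-case analysis. The result on red and blue closed curves needs a second scheme, with five rules and four cases.

Here all three theorems follow from one combinatorial lemma, proved with one weighting and one recurrence. For monotone curves, the link to geometry is just the intermediate value theorem, and no curve is perturbed or extended. Sections 2 and 3 contain the whole proof of Theorem 1. The proofs of Theorems 1 and 2 use no result from the literature.

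Double counting over dyadic scales, and the observation that opens Section 3, already appear in [6]. The lemma is the new ingredient. We do not settle the conjecture of [7] for arbitrary curves.

## 2. The lemma

Let $G$ be a simple bipartite graph with red and blue sides, whose edges are numbered $1,\dots,T$. A *cherry* is a two-edge path $uwv$, and $u,v$ are its *ends*. Its *span* is the interval of integers between the numbers of its two edges, inclusive. Let $\nu(u,v)$ be the largest number of cherries with ends $u,v$ and pairwise disjoint spans. Let $\nu(G)$ be the sum of $\nu(u,v)$ over all unordered pairs.

**Lemma.** *If $G$ has $r$ red vertices and $T\ge1$ edges, then*
$$\nu(G)\ \ge\ \frac T{32}\,\ln\frac{T^{2/3}}{2r}.$$

The idea is as follows. Suppose that many cherries $uwv$ have $uw$ in the first half of an interval and $vw$ in the second half. Together they contribute only $1$ to $\nu(u,v)$. But any two of their middle vertices $w,w'$ are the ends of two cherries with disjoint spans, $wuw'$ and $wvw'$. So a loss at one scale produces a gain at smaller scales.

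*Proof.* Let $D$ be the least integer with $2^{D-1}\ge T$. Repeatedly halving $\{1,\dots,2^{D-1}\}$ gives a binary tree of intervals, called *windows*, on levels $1$ (the root) to $D$. A window *contains* a cherry if it contains its span. Put $\theta=4/5$. Since $\theta^{-3}<2$ and $2^D<4T$, we have $\theta^{-D}\le 2T^{1/3}$.

**The weights.** Fix a pair $u,v$ with $\nu(u,v)\ge1$. The windows containing a cherry with ends $u,v$ form a subtree that includes the root. Its leaves are disjoint windows, so there are at most $\nu(u,v)$ of them. Wherever a node of this subtree has two children, cut the links to both. This leaves fewer than $2\nu(u,v)$ downward paths. Along each path, from the top, give the windows the *values* $\theta,\theta^2,\theta^3,\dots$ for the pair $u,v$. As $\theta+\theta^2+\dots=4$, these values total at most $8\nu(u,v)$.

The *home* of a cherry is the smallest window containing it. The cherry has one edge in each half of its home. Divide the cherries with ends $u,v$ and home $W$ into two *classes*, according to whether the edge at $u$ or the edge at $v$ comes first. Give each cherry the weight
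$$\frac{\text{value of its home for its pair of ends}}{\text{size of its class}} .$$
All cherries together weigh at most $16\nu(G)$. So if $y(e)$ is the total weight of the cherries through the edge $e$, then
$$\sum_e y(e)\le 32\,\nu(G). \tag{1}$$

**The recurrence.** Fix an edge $e=ab$ with $a$ red, and let $W_1\supset\dots\supset W_D$ be the windows containing its number. Consider the cherries through $e$ with home $W_j$. Let $y_j$ be their total weight, and let $m_j$ be the largest size of a class containing one of them ($m_j=1$ if there are none). Put $m_0=\deg a$. We claim that
$$m_i\le 1+\sum_{j>i}\theta^{\,i-j}m_jy_j\qquad(0\le i\le D). \tag{2}$$

Call a cherry through $e$ *$i$-heavy* if it has home $W_j$ with $j>i$ and weight at least $\theta^{j-i}/m_j$. The sum in (2) is an upper bound on the number of $i$-heavy cherries. So it suffices to find $m_i-1$ of them.

Every value on level $j$ is at least $\theta^j$. Hence all $m_0-1$ cherries $bab'$ are $0$-heavy.

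Now let $i\ge1$ and $m_i>1$. Take a cherry $uwv$ with $uw=e$ whose home is $W_i$ and whose class has size $m_i$. Let $uw'v$ be any of the other $m_i-1$ members of this class. Then $wuw'$ is contained in $W_{i+1}$, and $wvw'$ is contained in the other half of $W_i$. Thus $W_i$ has two children in the subtree of the pair $w,w'$, and a new path starts at $W_{i+1}$. The home $W_j$ of $wuw'$ therefore has value at least $\theta^{j-i}$ for this pair. The class of $wuw'$ has size at most $m_j$, so $wuw'$ is $i$-heavy. This proves (2).

**Solving it.** Put $S_i=\theta^{-D}+\sum_{j>i}\theta^{-j}m_jy_j$. By (2) we have $\theta^{-i}m_i\le S_i$, and hence
$$S_{i-1}=S_i+\theta^{-i}m_iy_i\le(1+y_i)S_i .$$
It follows that
$$\deg a=m_0\le S_0\le\theta^{-D}\prod_{j=1}^D(1+y_j)\le 2T^{1/3}\exp y(e).$$
Take logarithms and sum over all edges. By (1) and the convexity of $x\ln x$,
$$32\,\nu(G)\ \ge\ \sum_{a\text{ red}}\deg a\,\ln\deg a-T\ln(2T^{1/3})\ \ge\ T\ln\frac Tr-T\ln(2T^{1/3}).\qquad\blacksquare$$

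## 3. Proof of Theorem 1

After exchanging the colours if necessary, the red curve lies above the blue curve in $T\ge tn/2$ of the touching pairs. Let $G$ be the graph of these pairs. Number its edges by the $x$-coordinates of the touchings, breaking ties arbitrarily. In this section we count only proper crossings between curves of the same colour.

**Observation.** *The ends of a cherry properly cross strictly between its two touchings.*

Indeed, suppose that $u$ and $v$ touch $w$ from above at $x$ and $x'$ respectively. Then $x\ne x'$, and $u(x)=w(x)<v(x)$, while $v(x')=w(x')<u(x')$. So $u-v$ changes sign between $x$ and $x'$. Touching from below is symmetric.

Cherries with disjoint spans give disjoint open $x$-intervals, so $u$ and $v$ cross at least $\nu(u,v)$ times. The Lemma therefore already gives the right order of magnitude when $G$ is dense. It remains to pass to a dense subfamily.

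Put $\tau=T/(4n)\ge t/8$ and $\alpha=(\ln\tau)/200$. Since $t\ge500$, we have $\tau\ge1/\alpha$. We show that the number $X$ of crossings exceeds $\alpha T/2$, which proves the theorem. Suppose instead that $X\le\alpha T/2$.

**Pruning.** Let $\operatorname{cr}(v)$ be the number of crossings on $v$. Repeatedly delete a curve that violates
$$\deg v\ \ge\ \tau+\operatorname{cr}(v)/\alpha, \tag{3}$$
always computing both sides in the current family. If every curve were deleted, summing over the deletions would give $T<2n\tau+X/\alpha\le T$. So a nonempty family satisfying (3) remains, and we work in it from now on.

Let $\Delta\ge\tau$ be its maximum degree. By (3), $\operatorname{cr}(v)\le\alpha\deg v\le\alpha\Delta$ for all $v$. Reflecting in the $x$-axis and exchanging colours if necessary, we may assume that a blue curve $b$ has degree $\Delta$.

**Choosing a dense subfamily.** Order the red curves by height to the left of all intersection points. A *block* is a set of at most $2\alpha\Delta$ consecutive red curves.

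The neighbours of any blue curve lie in one block. Indeed, its lowest neighbour $u$ and its highest neighbour $v$ cross, by the Observation. Hence every red curve from $u$ to $v$ inclusive crosses $u$ or $v$, and there are at most $\operatorname{cr}(u)+\operatorname{cr}(v)\le2\alpha\Delta$ such curves.

Let $R$ be a block with the largest degree sum, and call this sum $T'$. The $\Delta$ neighbours of $b$ lie in one block and cross pairwise. By (3), each has degree at least $\tau+(\Delta-1)/\alpha\ge\Delta/\alpha$. Therefore
$$T'\ge\Delta^2/\alpha .$$

Let $B$ be the set of blue curves with a neighbour in $R$. All their neighbours lie in three blocks: $R$, one just below it, and one just above it. So the degree sum of $B$ is at most $3T'$. The subfamily $R\cup B$ thus has exactly $T'$ edges and at most $\frac\alpha2(T'+3T')=2\alpha T'$ crossings.

The Lemma, applied to $R\cup B$ with $r\le2\alpha\Delta$, now gives
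$$64\alpha\ \ge\ \ln\frac{(\Delta^2/\alpha)^{2/3}}{4\alpha\Delta}\ =\ \frac13\ln\Delta-\ln4-\frac53\ln\alpha\ >\ 65\alpha,$$
where the last step uses $\ln\Delta\ge200\alpha$ and $\ln\alpha\le\alpha-1$. This is a contradiction. $\blacksquare$

## 4. Proof of Theorem 2

The first inequality is trivial if $T<n^2/\ln n$, so assume otherwise. Cut the curves into at most $kn$ $x$-monotone arcs, and ignore the at most $2kn$ touchings at endpoints of arcs. Each remaining touching has an upper arc and a lower arc.

Colour each original curve red or blue at random, and keep the touchings whose upper arc is red and whose lower arc is blue. Some colouring keeps $T'\ge(T-2kn)/4\ge T/5$ touchings. Let $G$ be the graph they form on the arcs, with edges numbered from left to right.

The ends of a cherry belong to different curves, since two curves touch at most once. Let $uwv$ be a cherry with $uw$ at $x$ and $vw$ at $x'>x$. If $u$ and $v$ are both defined on $[x,x']$, they cross over $(x,x')$, as in the Observation. Otherwise the domain of $u$ ends in $(x,x']$, or the domain of $v$ begins in $[x,x')$. Among cherries with disjoint spans, each of the four endpoints of $u$ and $v$ accounts for at most one such exception.

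So $\nu(u,v)$ exceeds the number of crossings of $u$ and $v$ by at most $4$. There are at most $k^2n^2/2$ pairs of arcs. For large $n$, the Lemma gives
$$X+2k^2n^2\ \ge\ \frac{T'}{32}\ln\frac{(T')^{2/3}}{2kn}\ \ge\ \frac{T}{160}\cdot\frac{\ln n}4 .$$

Now let the curves be closed and pairwise intersecting. If $X\ge n^2$, we are done. Otherwise the inequality gives $T=O_k(n^2/\log n)$. Two intersecting closed curves that do not touch meet at least twice. So there are at least $n(n-1)-T=(1-O_k(1/\log n))n^2$ intersection points. $\blacksquare$

## 5. Proof of Theorem 3

We order the touchings along the boundary of a face, a device also used in [2, 9]. We need three standard facts.

- **(a)** Every face of a 2-connected plane graph is bounded by a simple closed curve [4].
- **(b)** A simple closed curve divides the sphere into two closed discs. Two paths in one such disc intersect if their endpoints alternate on its boundary [4].
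- **(c)** A sequence on $q$ symbols, with no two consecutive terms equal and no subsequence $a,b,a,b$ with $a\ne b$, has length at most $2q-1$ [10].

Let $n\ge3$. The union of the red curves is a 2-connected plane graph. Indeed, after deleting any one point, each red curve is still connected and meets a fixed red curve that avoids that point.

Each blue curve only touches the red curves, so apart from its touchings with them it lies in a single face of this graph. Any two blue curves meet at a point on no red curve, so this face is the same for all of them. By (a), its boundary $\gamma$ is a simple closed curve. It passes through all $n^2$ red–blue touchings. The blue curves lie in one of the closed discs bounded by $\gamma$, and the red curves lie in the other. Number the edges of the touching graph $G=K_{n,n}$ in their order along $\gamma$.

Let $u,v$ be curves of the same colour with $s\ge1$ common points. These points cut $u\cup v$ into $2s$ disjoint open arcs. List the red–blue touchings on $u\cup v$ in order, and label each by the arc containing it. By (b), the labels contain no subsequence $a,b,a,b$. By (c), the label changes fewer than $4s$ times. It changes within the span of every cherry with ends $u,v$, so $\nu(u,v)<4s$.

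Let $X$ be the number of crossings between curves of the same colour. Such curves have fewer than $n^2$ touchings with one another, so the Lemma gives
$$4(X+n^2)\ \ge\ \nu(G)\ \ge\ \frac{n^2}{32}\ln\frac{n^{1/3}}2 .$$
Hence $X=\Omega(n^2\log n)$. $\blacksquare$
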